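\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,textcomp,hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Smooth Fano threefolds with toric models]{The classification of smooth Fano threefolds with toric models}
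\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J45, 14E05; Secondary 14J27, 14M25.}
\keywords{Toric models, coregularity, Fano threefolds, Mukai varieties}

\begin{abstract}
We determine all smooth Fano threefolds that admit a toric model. They are the rational ones, with the exception of the products $\pp^1\times S$ where $S$ is a del Pezzo surface of degree one of the form $y^2=x^3+f_6(u,v)$. The main new case is that of an arbitrary prime Fano threefold of genus $7$. We also construct toric models for all smooth Mukai varieties of genus $7$, $9$ and $10$, in every dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the work of Iskovskikh, Mori and Mukai, smooth Fano threefolds form $105$ deformation families, and in $88$ of them the general member is rational (see~\cite{IP99}). A toric model refines rationality: it is a birational map to $\pp^3$ that identifies an anti-canonical divisor, crepantly, with the union of the coordinate planes. Loginov, Moraga and Vasilkov constructed toric models for the general members of these $88$ families~\cite[Theorem 1]{LMV24}. They asked for the full list of smooth Fano threefolds with a toric model~\cite[Problem 7.5]{LMV24}. Our main theorem gives this list.

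\begin{introthm}\label{thm:main}
For a smooth Fano threefold $X$, the following are equivalent:
\begin{enumerate}
\item $X$ admits a toric model;
\item $X$ is rational and has a $1$-complement of coregularity zero;
\item $X$ is rational and is not isomorphic to $\pp^1\times S$ with
\[
S=\{y^2=x^3+f_6(u,v)\}\subset\pp(1,1,2,3).
\]
\end{enumerate}
\end{introthm}

Thus the generality assumption can be dropped in $87$ families. In the last family, \textnumero\,10.1, the exceptions depend on three parameters. The essential case of Theorem~\ref{thm:main} is the family \textnumero\,1.6. It is the case $(n,g)=(3,7)$ of the next statement.

\begin{introthm}\label{thm:mukai}
Let $X$ be a smooth Fano variety of dimension $n\geq 3$ with ${\rm Pic}(X)=\zz H$, $-K_X\sim (n-2)H$ and $H^n=2g-2$, where $g\in\{7,9,10,12\}$. Then $X$ admits a toric model.
\end{introthm}

\subsection{Coregularity}
A variety with a toric model has a $1$-complement of coregularity zero. Avilov, Loginov and Przyjalkowski found such a complement on a \emph{general} prime Fano threefold of genus $7$~\cite[Lemma 6.2]{ALP23}. It is a hyperplane section that is singular along a line. In~\cite[Section 4]{LMV24}, this boundary is moved to $\pp^3$, where a theorem of Ducat~\cite{Du24} applies. For special threefolds of genus $7$, the existence of the complement itself was left open there. We use the same kind of boundary and prove that it always exists.

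\subsection{Cluster type varieties}
Being of cluster type is stronger than having a toric model. Alves da Silva, Figueroa, Moraga and Y\'a\~nez proved that all members of the families \textnumero\,1.8, 1.9 and 1.10 are of cluster type~\cite[Theorem 1.8]{AFMY26}. So the case $n=3$, $g\geq 9$ of Theorem~\ref{thm:mukai} is due to them; we recover it on the way to higher dimensions. This route is closed in genus $7$, where the general threefold is not of cluster type~\cite[Theorem 1.7]{AFMY26}.

\subsection{Rationality}
Both~\cite{LMV24} and~\cite{AFMY26} leave aside possible rational members of the families \textnumero\,1.3 and 1.5. Carazolli, Cavenaghi, Katzarkov, Kontsevich and Martins recently gave an irrationality criterion in terms of the quantum connection~\cite{CCKKM26}. They applied it to the ordinary members of \textnumero\,1.5 and predicted that it applies to \textnumero\,1.3. We carry out the remaining verification in Proposition~\ref{prop:irrational}, without any claim of originality. This preprint is used only for these two families.

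\subsection{The approach}
Let $\ell$ be a line on a prime Fano threefold $X$, and let $E$ be the exceptional divisor of its blow-up. A hyperplane section $D$ of multiplicity two along $\ell$ cuts out an anti-canonical curve $C$ on $E$. In Section~\ref{sec:main-series}, for $g\in\{7,9,10,12\}$ and $C$ nodal, we construct a crepant birational map
\[
(X,D)\dashrightarrow (E,C)\times(\pp^1,\{0\}+\{\infty\}).
\]
This reduces Theorem~\ref{thm:mukai} to finding one nodal curve $C$.

In genus $7$ the curves $C$ only form a pencil, and a pencil of cubics need not have a nodal member. In Section~\ref{sec:seven} we suppose that no line gives one, and we let $\ell$ move in a complete family. The pencils then form a family of isotrivial rational elliptic surfaces. Intersection numbers on its total space define a quadratic form on the lattice $E_8$, a variant of Shioda's height pairing~\cite{Shi90}. This form is invariant under complex multiplication, which rules out $j=1728$. For $j=0$, invariance forces the eight lines that meet $\ell$ to move in families of degree $2$ or $2/3$ times the degree of the family of $\ell$. This is impossible, because incidence of lines is symmetric. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:remaining}.

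\section{Preliminaries}

We work over $\cc$ unless another field is named.

\subsection{Toric models}
A \emph{$1$-complement} of a smooth projective $n$-fold $X$ is a divisor $D\in|-K_X|$ such that $(X,D)$ is log canonical. It has \emph{coregularity zero} if its dual complex has dimension $n-1$. Every $D\in|-K_X|$ determines, up to a constant, a rational $n$-form with divisor $-D$. A birational map between two such pairs is crepant exactly when it identifies these forms up to a constant. So the definition in~\cite{LMV24} can be phrased as follows.

\begin{definition}
The variety $X$ \emph{admits a toric model} if there are generators $x_1,\dots,x_n$ of $\cc(X)$ such that $\dlog x_1\wedge\dots\wedge\dlog x_n$ has divisor $-D$ with $D\geq0$.
\end{definition}

In this case $D$ is automatically a $1$-complement of coregularity zero. We call a curve \emph{nodal} if it is reduced and singular, and all its singularities are nodes. We use two known results.

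\begin{theorem}[{\cite[Proposition 1.3]{GHK15}}]\label{thm:ghk}
Let $C$ be a nodal anti-canonical curve on a smooth projective rational surface $E$. Then $\cc(E)=\cc(x,y)$ for some $x,y$ such that $\dlog x\wedge\dlog y$ has divisor $-C$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2 and the paragraph after it]{LMV24}}]\label{thm:lmv}
A rational smooth Fano threefold outside the families \textnumero\,1.3, 1.5, 1.6, 1.8, 1.9, 1.10 and 10.1 admits a toric model.
\end{theorem}

\subsection{Pencils of del Pezzo surfaces}

\begin{lemma}\label{lem:surface}
Let $S$ be a plane, a smooth quadric surface, or a smooth quintic del Pezzo surface over a field $k$ of characteristic zero. Let $\Gamma\in|-K_S|$ be geometrically integral, with a smooth $k$-point. Then there is a crepant birational map over $k$ from $(S,\Gamma)$ to $(\pp^2,\Gamma')$ that sends $\Gamma$ birationally to a cubic $\Gamma'$. If $\Gamma$ is smooth, the map can be chosen to induce any given embedding of $\Gamma$ as a plane cubic.
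\end{lemma}

\begin{proof}
Let $p$ be the given point. For a quadric, project from $p$. For a quintic, let $S'$ be the blow-up of $p$, with exceptional curve $e$. It is a weak del Pezzo surface of degree $4$. Its $(-2)$-curves $\delta_i$ are the transforms of the lines through $p$, and they are disjoint. The divisor $N=-K_{S'}-e-\sum\delta_i$ is defined over $k$, and it is the image of $-K_{S'}-e$ under the reflections in the $\delta_i$. Hence $N^2=1$, $-K_{S'}\cdot N=3$ and $N\cdot\delta_i=1$. Two $(-1)$-classes on $S'$ have product at most one, so $N$ is also non-negative on $(-1)$-curves. Thus $N$ is nef and defines a birational morphism to $\pp^2_k$. The transform of $\Gamma$ on $S'$ is anti-canonical, which gives the first claim.

Suppose that $\Gamma\subset\pp^2$ is smooth, with hyperplane class $L_1$, and let $L_2\not\sim L_1$ be another line bundle of degree $3$. A divisor in $|2L_1-L_2|$ is a non-collinear subscheme of length three. The conics through it define a Cremona transformation that restricts to $|L_2|$ on $\Gamma$. It blows up only points of $\Gamma$ and of its strict transforms, so it is crepant.
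\end{proof}

\begin{lemma}\label{lem:product}
Let $Z$ be a smooth projective threefold over a field $k_0\supset\cc$, and let $\Omega$ be a $3$-form with divisor $-G-F_0$, where $G\not\subset F_0$ is prime. Assume that:
\begin{enumerate}
\item $F_0$ is the member $t=0$ of a pencil without fixed components, whose generic member $S$ over $k=k_0(t)$ is as in Lemma~\ref{lem:surface};
\item the curve $\Gamma=G\cap S$ is geometrically integral;
\item $G$ is birational to $E_{k_0}$, where $E$ is the complex surface $\ff_1$ or $\ff_3$, in such a way that $t|_G=s_0/s_1$ and ${\rm Res}_G\,\Omega=1/s_0$ for linearly independent $s_0,s_1\in H^0(E,-K_E)$.
\end{enumerate}
Then there is an isomorphism $k_0(Z)\simeq k_0(E)(w)$ under which $\Omega=\pm\dlog w\wedge(1/s_0)$.
\end{lemma}

\begin{proof}
Write $\Omega=\Omega_S\wedge dt$. By adjunction, $\Omega_S$ has divisor $-\Gamma$ on $S$. The normalization of $\Gamma$ is defined over $\cc(t)$, by (3).

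Suppose that $\Gamma$ is singular. By Tsen's theorem it has smooth $k$-points. By Lemma~\ref{lem:surface}, we may write
\[
\Omega_S=\frac{c\,dx\wedge dy}{f_2(x,y)+f_3(x,y)},
\]
with $c\in k^*$ and $f_i$ homogeneous of degree $i$ over $k$. Put $m=y/x$ and $w=x/(f_2(1,m)+xf_3(1,m))$. Then $k_0(Z)=k_0(m,t)(w)$ and $\Omega=\dlog w\wedge\eta$, where $\eta=c\,dm\wedge dt/f_2(1,m)$. The divisor $G$ is $w=\infty$. Its function field is therefore $k_0(m,t)$, and $\pm\eta$ is the residue of $\Omega$ along it.

Suppose that $\Gamma$ is smooth. All components of anti-canonical curves on $\ff_3$ are rational, so $E=\ff_1$. Contract the negative section and regard $s_0,s_1$ as cubic polynomials in $x,y$. Then $\Gamma$ is isomorphic to the cubic $s_0=ts_1$, and a base point of this pencil is a $k$-point of $\Gamma$. Lemma~\ref{lem:surface} gives
\[
\Omega=c(t)\,\frac{dx\wedge dy\wedge dt}{s_0-ts_1},
\]
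where $G$ is identified with $\{s_0=ts_1\}$ as in (3). Comparing residues, we get $c(t)=\pm1/t$. Now take $w=t/(s_0-ts_1)$.
\end{proof}

\section{Fano varieties of main series}\label{sec:main-series}

In this section, $X\subset\pp^{g+1}$ is a smooth Fano threefold with ${\rm Pic}(X)=\zz H$, $H=-K_X$, and genus $g\in\{7,9,10,12\}$.

\subsection{Double projection from a line}
The threefold $X$ is an intersection of quadrics. It contains lines and no planes. A line $\ell$ is \emph{ordinary} if $N_{\ell/X}\simeq\oo\oplus\oo(-1)$. Otherwise $N_{\ell/X}\simeq\oo(1)\oplus\oo(-2)$, and we call $\ell$ \emph{exotic}. See~\cite[Chapter 4]{IP99} for these facts.

Let $Y\to X$ be the blow-up of $\ell$. Its exceptional divisor $E$ is $\ff_1$ if $\ell$ is ordinary and $\ff_3$ if $\ell$ is exotic. Let $\sigma\subset E$ be the negative section. The class $H$ restricts to the ruling of $E$. Put $F=H-2E$, so that $K_Y+E+F\sim0$. The space $W=H^0(Y,F)$ cuts out a linear system
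\[
\Lambda_\ell\subset|-K_E|.
\]

\begin{theorem}[{Iskovskikh, see \cite{Isk89} and \cite[Section 4.3]{IP99}}]\label{thm:link}
For every line $\ell$, the divisor $-K_Y=H-E$ is free and big. The morphism $Y\to V$ to the anti-canonical model is small. It contracts exactly the transforms of the lines meeting $\ell$, together with $\sigma$ if $\ell$ is exotic. On the flop $Y^+$, the system $|F|$ is free and defines:
\begin{itemize}
\item for $g=7$, a fibration over $\pp^1$ in quintic del Pezzo surfaces;
\item for $g=9$, the blow-up of $\pp^3$ along a smooth non-hyperelliptic curve of degree $7$ and genus $3$;
\item for $g=10$ and $g=12$, the blow-up of a smooth curve on a smooth quadric and on the quintic del Pezzo threefold $V_5$, respectively.
\end{itemize}
\end{theorem}

In particular, $\dim W=g-5$, and each line meets only finitely many lines. Put $Z=Y^+$ if $g=7$, and let $Z$ be the target of the blow-down otherwise. The transform $G\subset Z$ of $E$ is a prime divisor with $K_Z+G+F\sim0$.

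\begin{lemma}\label{lem:large-genus}
If $g\geq9$, then $\Lambda_\ell$ has a nodal member for every line $\ell$.
\end{lemma}

\begin{proof}
The surface $G$ is rational, of degree $3$, $4$ or $5$, and it spans a projective space of that dimension. Its general hyperplane section has arithmetic genus one, hence at most one singular point. So $G$ is not a tangent developable. If $G$ is a cone, then its span is tangent to the smooth threefold $Z$ at the vertex, so $g=9$. In this case $G$ is a cone over a rational cubic. It contains the blown-up curve, which projects from the vertex to this cubic with degree at most $7/3$. This contradicts non-hyperellipticity.

Thus the Gauss map of $G$ is generically finite, and a general tangent hyperplane section has a node at the point of tangency. The corresponding curve $C\in\Lambda_\ell$ has a node outside $\sigma$. If $E=\ff_1$, then $C$ is nodal, because a plane cubic with a node is nodal. If $E=\ff_3$, then $C\sim2\sigma+5H$ consists of $\sigma$, a second section, the ruling through the node, and at most one other ruling. These form a cycle, so $C$ is nodal.
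\end{proof}

\subsection{The pencil in genus \texorpdfstring{$7$}{7}}
For a point $x$ of an ordinary line $\ell$, let $\Theta_x(\ell)\subset T_xX$ be the plane corresponding to $\oo\subset N_{\ell/X}$. The transform of another line $\ell'$ through $x$ meets $E$ at one point $z(\ell')$. We say that $\ell'$ is \emph{tangential to} $\ell$ if $T_x\ell'\subset\Theta_x(\ell)$. Equivalently, $z(\ell')\in\sigma$.

\begin{lemma}\label{lem:pencil}
Let $g=7$. Then $\Lambda_\ell$ is a pencil, and the following hold.
\begin{enumerate}
\item If $\ell$ is exotic, the fixed part of $\Lambda_\ell$ is $\sigma$ and the general member is nodal.
\item If $\ell$ is ordinary, $\ell'\mapsto z(\ell')$ is a bijection from the lines meeting $\ell$ to the base points of $\Lambda_\ell$.
\item If $\ell$ and $\ell'$ are ordinary, some member of $\Lambda_\ell$ is smooth at $z(\ell')$. If moreover $\ell$ is not tangential to $\ell'$, this base point is reduced.
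\end{enumerate}
\end{lemma}

\begin{proof}
The class $F-E$ is not effective, since it is anti-ample on the general fiber of $Y^+\to\pp^1$. So $\Lambda_\ell$ is a pencil. The base locus of $|F|$ is the union of the flopping curves, as $F$ has degree $-1$ on each of them.

The variety $V$ is a terminal Gorenstein Fano threefold of genus $5$, so it has isolated hypersurface singularities. Its anti-canonical image in $\pp^6$ lies on no quadric of rank at most $4$. Indeed, such a quadric would express $H-E$ as a sum of two divisors that move, and each of them would have a positive coefficient at $H$. Hence $V$ is neither hyperelliptic nor trigonal, so it is a complete intersection of three quadrics (see~\cite[Section 4]{Pro19}).

Since $h^0(-K_Y)=7$ and $\dim W=2$, the restriction of $|-K_Y|$ to $E$ is complete. It embeds $\ff_1$ as a cubic scroll, and it maps $\ff_3$ onto the cone over a twisted cubic. Let $\bar E\subset\pp^4=\{u=v=0\}$ be the image. The forms $u,v$ give a basis of $W$; let $\bar u,\bar v$ be the induced sections of $-K_E$. Write the equations of $V$ as
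\[
q_i+ua_i+vb_i=0,\qquad i=0,1,2,
\]
with $q_i$ quadrics on $\pp^4$. A quadric containing $\pp^4$ has rank at most $4$, so the $q_i$ are independent. We may thus take them to be the signed minors of the $2\times3$ matrix defining $\bar E$. In particular, $u$ and $v$ generate the ideal of $\bar E$ in $V$.

(1) Let $o$ be the vertex of $\bar E$. We have $dq_i(o)=0$ and $\dim T_oV\leq4$. So the vectors $(a_i(o))_i$ and $(b_i(o))_i$ are independent. On $E$, the rows of the matrix are proportional to $(y_0,y_1,y_2)$, where the $y_i$ form a basis of $H^0(E,2H)$. Differentiating the syzygies among the minors gives $\sum y_i\,dq_i=0$ along $\bar E$. Therefore
\[
A\bar u+B\bar v=0,\qquad A=\sum y_ia_i,\quad B=\sum y_ib_i\ \in H^0(E,\sigma+5H),
\]
and the restrictions $A|_\sigma$ and $B|_\sigma$ are independent. The fixed part of $\Lambda_\ell$ is $\sigma$ or $2\sigma$. In the second case the moving part has class $5H$, so $A$ and $B$ vanish on $\sigma$, a contradiction. Hence the moving part is $\la A,B\ra$. Its general member is a smooth section that meets $\sigma$ transversally at two points.

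(2) If $z(\ell')=z(\ell'')$ with $\ell'\neq\ell''$, then $\ell,\ell',\ell''$ lie in a plane. This plane lies on every quadric through $X$, which is impossible. The rest follows from the description of the base locus of $|F|$.

(3) The normal bundle in $Y$ of the transform of $\ell'$ is the subsheaf of $N_{\ell'/X}$ of sections whose value at $\ell\cap\ell'$ points along $\ell$. It is $\oo\oplus\oo(-2)$ if $\ell$ is tangential to $\ell'$, and $\oo(-1)^{2}$ otherwise. By (2), this curve is a whole fiber of $Y\to V$. By~\cite[Section 5]{Rei83}, its image is a double point whose quadratic part has rank $3$ or $4$, respectively. Near this point, $V$ is a hypersurface $ua+vb=0$ in $\cc^4$, with $u,v$ among the coordinates. The restrictions $\bar a,\bar b$ to $\bar E\simeq E$ are coprime, because the singularity is isolated. From $\bar a\bar u+\bar b\bar v=0$ we see that the base scheme has ideal $(\bar a,\bar b)$. If the rank is at least $3$, one of $\bar a,\bar b$ has a non-zero linear part. If the rank is $4$, their linear parts are independent.
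\end{proof}

\subsection{From a nodal curve to a toric model}
Every variety $\hat X$ as in Theorem~\ref{thm:mukai} has a smooth threefold linear section $X$~\cite{Mel99}. By the Lefschetz theorem, $X$ is prime of the same genus.

\begin{proposition}\label{prop:reduction}
If $\Lambda_\ell$ has a nodal member for some line $\ell\subset X$, then $\hat X$ admits a toric model.
\end{proposition}

\begin{proof}
Let $s_0\in W$ cut out the nodal member. Write $X=\{h_1=\dots=h_m=0\}$, where $m=n-3$. Each $s\in W$ lifts to $H^0(\hat X,H)$. The differential of a lift along $\ell$ is a section of $N^\vee_{X/\hat X}(H)|_\ell=\oo_\ell^m$, so it is a constant combination of the $dh_i$. Hence there is a unique lift that is singular along $\ell$, and we denote it again by $s$.

Let $\hat\Omega$ be an $n$-form with divisor $-{\rm div}(s_0h_1\cdots h_m)$. Put $t_i=h_i/s_0$ and $k_0=\cc(t_1,\dots,t_m)$. The threefold $X'=\{h_i=t_is_0\}$ over $k_0$ has function field $\cc(\hat X)$. It contains $\ell$, and it is smooth because it specializes to $X$. (If $n=3$, then $k_0=\cc$ and $X'=X$.) Write
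\[
\hat\Omega=\Omega\wedge\dlog t_1\wedge\dots\wedge\dlog t_m .
\]
By adjunction, $\Omega$ has divisor $-{\rm div}(s_0)$ on $X'$. Choose local coordinates $x,y,z,h_1,\dots,h_m$ in which $\ell$ is the $z$-axis. For a unit $\rho$ on $\hat X$, we have
\[
\Omega=\frac{\rho\,dx\wedge dy\wedge dz}{s_0\,(1-\sum t_i\,\partial s_0/\partial h_i)} .
\]
On $X'$, the $h_i$ vanish to order two along $\ell$, and the $\partial s_0/\partial h_i$ vanish on $\ell$. So the exceptional divisor over $\ell\subset X'$ is $E_{k_0}$, and neither the curves cut out on it by $W$ nor the residue of $\Omega$ depend on the $t_i$. After scaling $\hat\Omega$ by a complex number, this residue is $1/(s_0|_E)$.

The varieties of Theorem~\ref{thm:link} for $(X',\ell)$ are given by section rings, so they are defined over $k_0$. By dimension, their system $|F|$ is given by $W\otimes k_0$. Take a general $s_1\in W$, and consider the pencil $t=s_0/s_1$ on $Z$. Its generic member $S$ is a plane if $g=9$, a smooth quadric if $g=10$, and a smooth quintic del Pezzo surface if $g=7$ or $12$. The curve $G\cap S$ is geometrically integral by Bertini's theorem. For $g=7$, this uses that the class of the moving part of $\Lambda_\ell$, which is $2\sigma+3H$ or $\sigma+5H$, is primitive. Now Lemma~\ref{lem:product} and Theorem~\ref{thm:ghk} express $\hat\Omega$, up to a complex constant, as the product of the logarithmic differentials of $n$ generators of $\cc(\hat X)$.
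\end{proof}

\section{Fano threefolds of genus \texorpdfstring{$7$}{7}}\label{sec:seven}

In this section we prove the following result.

\begin{theorem}\label{thm:seven}
Every smooth prime Fano threefold $X$ of genus $7$ contains a line $\ell$ such that $\Lambda_\ell$ has a nodal member.
\end{theorem}

By Lemma~\ref{lem:pencil}(1), we may assume that all lines on $X$ are ordinary. Their Hilbert scheme $\cL$ is then a smooth projective curve, which we do not assume to be connected. By Lemma~\ref{lem:pencil}(3) and Bertini's theorem, the general member of every pencil $\Lambda_\ell$ is smooth.

\subsection{Families of lines}
A \emph{family of lines} is a non-constant morphism $\varphi\colon B\to\cL$ from a smooth connected projective curve. Let $R\subset B\times X$ be its total space. The \emph{degree} of the family is $d=d(\varphi)=H^2\cdot R>0$. On any variety over $B$, we write $f$ for the class of a fiber.

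Let $N$ be the normal bundle of $R$ in $B\times X$. It contains the pull-back of $T_\cL$ as a subbundle, with quotient $N'$. Let $\cE\to R$ be the bundle of lines in $N$, with tautological subbundle $\oo(-\xi)$. The fibers of $\cE\to B$ are the surfaces $E$. Their negative sections form a divisor, which we also call $\sigma$. We have $M:=-K_{\cE/B}=H+2\xi$. The spaces $W$ form a rank two subbundle $\cA\subset H^0(X,H)\otimes\oo_B$. The base schemes of the pencils form the zero scheme $I\subset\cE$ of a section of $\cA^\vee\otimes\oo(M)$, and $I$ is finite over $B$.

\begin{lemma}\label{lem:numbers}
We have $\deg\varphi^*T_\cL=\deg\cA=-d$ and $\sigma\equiv\xi-H+2df$. Moreover,
\[
M\cdot\sigma^2=0,\qquad \sigma\cdot I=6d,\qquad (M+df)\cdot I=6d .
\]
\end{lemma}

\begin{proof}
Put $k=-\deg\varphi^*T_\cL$. The bundle $T_X|_R$ is filtered by line bundles of classes
\[
T_{R/B}\equiv2H-df,\qquad -kf,\qquad N'\equiv-H+(d+k)f .
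\]
So its second Chern class is $d+k$. On the other hand, $c_2(X)\equiv2H^2$, since $H\cdot c_2(X)=24$ and $H^3=12$. Hence $k=d$, and $\sigma\equiv\xi+N'$ is as stated.

By a count of ranks, the quotient of $H^0(X,H)\otimes\oo_B$ by $\cA$ is an extension of the direct images of $\oo_R(H)$ and $N^\vee(H)$. The direct images of the classes $H$, $H+df$ and $2H-2df$ have degrees $d$, $3d$ and $-3d$. So $\deg\cA=-d$, and $I\equiv M^2+dMf$.

On $\sigma\simeq R$ we have $\xi\equiv df$, $M\equiv H+2df$ and $\sigma\equiv-H+3df$. This gives the first two numbers. From $(\xi-df)\cdot\sigma\equiv0$ we get
\[
\xi Hf=\xi^2f=1,\qquad \xi H^2=d,\qquad \xi^2H=0,\qquad \xi^3=-2d .
\]
Thus $M^3=-10d$ and $M^2f=8$, which gives the third number.
\end{proof}

\begin{lemma}\label{lem:incidence}
Let $\varphi'\colon B\to\cL$ be a morphism such that the lines $\ell=\varphi(b)$ and $\ell'=\varphi'(b)$ are distinct and meet for general $b$. Then $\varphi'$ is a family of lines, the points $z(\ell')$ form a section $z$ of $\cE\to B$, and
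\begin{equation}\label{eq:degree}
d(\varphi')=(2H+\xi)\cdot z .
\end{equation}
For general $b$, neither of the two lines is tangential to the other.
\end{lemma}

\begin{proof}
A line meets only finitely many lines, so $\varphi'$ is non-constant. Put $d'=d(\varphi')$. In the blow-up of $B\times X$ along $R$, any limit of the transforms of the lines $\ell'$ is an effective cycle with $K_Y$-degree $0$ and $H$-degree $1$. It is therefore a single flopping curve. So $\ell$ and $\ell'$ are distinct and meet at a point $x(b)$ for \emph{every} $b$. The restriction of $\oo(-\xi)$ to $z$ is then the bundle of tangent lines $T_{x(b)}\ell'$, which has degree $2H\cdot z-d'$. This proves~\eqref{eq:degree}.

For general $b$, the velocity $\dot x$ of $x(b)$ lies in both $\Theta_x(\ell)$ and $\Theta_x(\ell')$, and it is tangent to neither line. Suppose that $\ell'$ is tangential to $\ell$ for general $b$. Then $\Theta_x(\ell')=T_x\ell'+\cc\dot x=\Theta_x(\ell)$, so $\ell$ is also tangential to $\ell'$. Since $z\subset\sigma$, formula~\eqref{eq:degree} reads $d'=2H\cdot z+d$. By symmetry, $d=2H\cdot z+d'$. So $H\cdot z=0$ and $x(b)$ is constant, contrary to $\dot x\neq0$. The same argument applies with the two families exchanged.
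\end{proof}

After a finite base change, the lines meeting $\varphi(b)$ are given by families $\varphi_i\colon B\to\cL$. We then say that $\varphi$ is \emph{split}. By Lemmas~\ref{lem:pencil} and~\ref{lem:incidence}, the base scheme of the general pencil is reduced and disjoint from $\sigma$. So there are $K_E^2=8$ families $\varphi_i$, and the corresponding sections satisfy $I=z_1+\dots+z_8$ as cycles. Put $d_i=d(\varphi_i)$.

\subsection{A quadratic form on \texorpdfstring{$E_8$}{E8}}
Let $\varphi$ be split. Blow up $z_1$ in $\cE$, then the strict transform of $z_2$, and so on. We get a smooth family of surfaces $\cS\to B$. Let $e_1,\dots,e_8$ be the total transforms of the exceptional divisors, let $e_9$ be the pull-back of $\sigma$, and put $K=K_{\cS/B}$.

In every fiber, each step blows up a base point of an anti-canonical pencil with smooth general member. After eight steps the pencil is free. So we get an elliptic fibration $\pi\colon\cS\to P$, where $P$ is the ruled surface of lines in $\cA$. The class $\lambda=\oo_P(1)$ is free, since $\cA$ is a subbundle of a trivial bundle, and $\lambda^2=d$. Using $K_{P/B}\equiv-2\lambda+df$, we find
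\begin{equation}\label{eq:T}
T:=\pi^*\lambda\equiv-K+df= M+df-\sum_{i\le8}e_i,\qquad K_{\cS/P}\equiv T .
\end{equation}

The generic fiber $\cS_\eta$ of $\cS\to B$ is the blow-up of $\pp^2$ at the nine distinct base points of a pencil of cubics, with exceptional curves $e_1,\dots,e_9$. Inside ${\rm Pic}(\cS_\eta)$, form the lattice $K^\perp/\zz K$. With the negative $\la\,,\ra$ of the intersection form, this is the lattice $E_8$. Its real span is the Euclidean space $\{\sum x_ie_i\mid\sum x_i=0\}$. A \emph{root} is a lattice vector with $|\alpha|^2=2$. Let $\Phi\subset E_8$ be spanned by the components of the fibers of $\pi$ on $\cS_\eta$. Then $E_8/\Phi$ is the Mordell--Weil group of the generic fiber of $\pi$, with origin $e_9$.

For $\alpha\in E_8$, choose a divisor on $\cS$ representing it, and define
\[
Q(\alpha)=\tfrac12\,K\cdot\alpha^2 .
\]
This number does not change if we add $f$ or $K$ to the divisor, because both classes come from $P$ and $\alpha$ has degree zero on the fibers of $\pi$. So $Q$ is a quadratic form on $E_8$. We also write $Q(\,,)$ for its bilinear form. Put
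\[
c_{ij}=Q(e_i-e_j),\qquad p_i=e_i-e_9,\qquad v=\tfrac13(p_1+\dots+p_8).
\]
The vector $v$ is the class of a line in $\pp^2$ minus $3e_9$, so $v\in E_8$ and $|v|^2=8$.

\begin{lemma}\label{lem:Q-values}
We have $Q(\sum x_ie_i)=-\sum_{i<j}c_{ij}x_ix_j$, and
\begin{equation}\label{eq:sums}
\sum_{i\leq8}c_{i9}=6d,\qquad \sum_{i<j\leq8}c_{ij}=3d,\qquad d_i=d-c_{i9}+\sum_{j\leq8}c_{ij}.
\end{equation}
In particular, $Q(v)=5d$, and the trace of $Q$ with respect to $\la\,,\ra$ is $d$.
\end{lemma}

\begin{proof}
For $i\leq8$, the formulas for the blow-up of a section give $K\cdot e_i^2=0$, and $K\cdot e_i\cdot D=-D\cdot z_i$ for any $D$ pulled back from $\cE$. Also $K\cdot e_9^2=-M\cdot\sigma^2=0$. This yields the formula for $Q$, with $c_{ij}=-K\cdot e_i\cdot e_j$ and $c_{i9}=\sigma\cdot z_i$.

As $(\lambda-df)\cdot\lambda=0$, we have $K\cdot T\cdot e_i=0$. By~\eqref{eq:T}, this says that $\sum_{j\leq8}c_{ij}=(M+df)\cdot z_i$. The first two sums now follow from Lemma~\ref{lem:numbers}. The formula for $d_i$ follows from~\eqref{eq:degree}, since $M+df-\sigma\equiv2H+\xi-df$.

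Next, $Q(v)=-\frac19\cdot3d+\frac89\cdot6d=5d$. Finally, the form $-\sum c_{ij}x_ix_j$ has trace zero on $\mathbb{R}^9$, and its value on the unit normal $(\frac13,\dots,\frac13)$ to our hyperplane is $-d$.
\end{proof}

\begin{lemma}\label{lem:Q-properties}
The form $Q$ has the following properties.
\begin{enumerate}
\item Every root $\alpha$ satisfies $Q(\alpha)\geq-d$. If $\alpha\notin\Phi$, then $Q(\alpha)\geq0$. In particular, $c_{ij}\geq0$.
\item If $\delta$ is a component of a reducible fiber on $\cS_\eta$, then $Q(\delta,\cdot)$ is a multiple of $\la\delta,\cdot\ra$. So the reflection in $\delta$ preserves $Q$.
\item Every automorphism $\tau$ of $\cS_\eta$ with $\pi\circ\tau=\pi$ preserves $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $T$ by the preimage of a general curve $C\in|\lambda|$. By~\eqref{eq:T}, $T\to C$ is a smooth relatively minimal elliptic surface with $\chi(\oo_T)=\lambda\cdot C=d$, and
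\[
(\alpha|_T)^2=-2Q(\alpha)-d|\alpha|^2 .
\]

(1) The class $\alpha|_T$ is orthogonal to a fiber, so $(\alpha|_T)^2\leq0$ by the Hodge index theorem. This is the first inequality. If $\alpha\notin\Phi$, then $\alpha$ is non-trivial of degree zero on the general fiber of $T\to C$. So $h^0(\alpha|_T)=h^2(\alpha|_T)=0$, and Riemann--Roch gives $d+\frac12(\alpha|_T)^2\leq0$. This is the second inequality. It applies to $e_i-e_j$, a difference of two distinct sections.

(2) The closure $\Delta\subset\cS$ of $\delta$ maps to a curve in $P$. So $\Delta\cdot T$ is numerically a multiple of the general fiber $\Delta\cdot f$ of $\Delta\to B$. The same then holds for $\Delta\cdot K$.

(3) The map $\tau$ is biregular over a dense open set $B^\circ\subset B$. It induces a birational automorphism $\tau_T$ of $T$ over $C$, which is biregular by relative minimality. The classes $(\tau^*\alpha)|_T$ and $\tau_T^*(\alpha|_T)$ agree over $B^\circ$. As $C$ is general, the fibers of $T\to C$ over $B\setminus B^\circ$ are smooth. So the two classes differ by whole fibers, and they have the same square.
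\end{proof}

\subsection{Isotrivial pencils}
Assume from now on that no pencil $\Lambda_\ell$ has a nodal member, and let $\varphi$ be any split family. The pencil of cubics that defines $\cS_\eta$ has nine distinct base points. So its members are reduced and are isomorphic to the fibers of $\pi$. None of them is nodal, so the singular fibers have Kodaira types II, III or IV. The $j$-invariant then has no poles, and it is constant. There are two cases: either $j=1728$ and there are four fibers of type III, or $j=0$ and all singular fibers have type II or IV.

\begin{lemma}\label{lem:1728}
The case $j=1728$ does not occur.
\end{lemma}

\begin{proof}
Each singular fiber is the union of a conic and a line $\delta_a$, for $a=1,\dots,4$. The $\delta_a$ are orthogonal roots that span $\Phi$. We have $\la v,\delta_a\ra=2$ if $\delta_a$ meets $e_9$, and $\la v,\delta_a\ra=-1$ otherwise. Let $r$ be the number of lines of the second kind.

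The generic fiber of $\pi$ has the form $y^2=x^3+Ax$, so it has a point of order two. Since $E_8$ is even, this forces $\varepsilon=\frac12\sum\delta_a$ to lie in $E_8$. Hence $r$ is even. Moreover, $\Phi+\zz\varepsilon\simeq D_4$, and so $\Phi^\perp\simeq D_4$. By Lemma~\ref{lem:Q-properties}(2), the four vectors $\delta_a$ and the lattice $\Phi^\perp$ are mutually $Q$-orthogonal. Let $s$ be the trace of $Q$ on $\Phi^\perp$. Then
\[
2(d-s)=\sum Q(\delta_a)=4Q(\varepsilon)\geq0 .
\]

Complex multiplication gives an isometry $\tau$ of $\Phi^\perp$ that preserves $Q$ and satisfies $\tau^2=-1$. Choose roots $\alpha,\beta\in\Phi^\perp$ such that $\alpha,\tau\alpha,\beta,\tau\beta$ are orthogonal. Put $a=Q(\alpha)$, $b=Q(\beta)$, $x=Q(\alpha,\beta)$ and $y=Q(\alpha,\tau\beta)$, so that $s=a+b$. On the roots $\frac12(\pm\alpha\pm\tau\alpha\pm\beta\pm\tau\beta)$, the form $Q$ takes the values $s/2\pm x$ and $s/2\pm y$. By Lemma~\ref{lem:Q-properties}(1), we get $a,b\geq0$ and $|x|,|y|\leq s/2$. So $0\leq s\leq d$, and the largest eigenvalue of $Q$ on $\Phi^\perp$ is
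\[
\tfrac14\Big(s+\sqrt{(a-b)^2+4x^2+4y^2}\Big)\leq\tfrac{1+\sqrt3}{4}\,s\leq\tfrac34s .
\]
The projection of $v$ to $\Phi^\perp\otimes\mathbb{R}$ has squared length $3r/2$. Therefore
\[
Q(v)\leq\tfrac14\sum\la v,\delta_a\ra^2Q(\delta_a)+\tfrac98rs .
\]
For $r=0$, the right side is $2(d-s)$. For $r=2$, it is at most $2(d-s)+\frac32d+\frac94s$, because $Q(\delta_a)\geq-d$. For $r=4$, it is $\frac12(d-s)+\frac92s$. In all cases $Q(v)\leq\frac92d$, whereas $Q(v)=5d$.
\end{proof}

\begin{lemma}\label{lem:zero}
If $j=0$, then two of the degrees $d_i$ equal $2d$ and the other six equal $2d/3$.
\end{lemma}

\begin{proof}
Complex multiplication gives an automorphism $\tau$ of $\cS_\eta$ of order three that fixes $e_9$. It preserves one component of each fiber of type IV, hence all three. So $\tau=1$ on $\Phi$, while $1+\tau+\tau^2=0$ on $\Phi^\perp$. The lattice $\Phi$ is a sum of copies of $A_2$. Composing $\tau$ with a Coxeter element of each copy, we get an isometry $\omega$ of $E_8$ with $1+\omega+\omega^2=0$. By Lemma~\ref{lem:Q-properties}, it preserves $Q$.

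The operator $\theta=1+2\omega$ is skew-symmetric, and $\theta^2=-3$. The \emph{plane of} a vector $x\neq0$ is the span of $x$ and $\theta x$. On such a plane, $\omega$ is a rotation of order three, so $Q$ is a multiple of $|\cdot|^2$. Orthogonal projection to this plane gives
\begin{equation}\label{eq:bessel}
\la x,y\ra^2+\tfrac13\la\theta x,y\ra^2\leq|x|^2|y|^2,
\end{equation}
with equality exactly when $y$ is in the plane of $x$. Suppose that $x,y$ are roots with $\la x,y\ra=1$. Then $\la\theta x,y\ra$ is odd. So it is $\pm3$ if $x$ and $y$ have the same plane, and $\pm1$ otherwise.

\medskip
\noindent\textit{Step 1: Exactly two of $p_1,\dots,p_8$ have the same plane.}
These roots have pairwise products $1$. Inverting their Gram matrix gives
\[
|x|^2=\sum_{j\leq8}\la x,p_j\ra^2-\la x,v\ra^2 .
\]
Let $n_i$ be the number of $j\neq i$, $j\leq8$, with $p_j$ in the plane of $p_i$. Taking $x=\theta p_i$, we get $\la\theta p_i,v\ra^2=1+8n_i$. Taking $x=\theta v$, we get $24=\sum(1+8n_i)$. So $\sum n_i=2$. We may assume that $p_1$ and $p_2$ have the same plane $\Pi$. Then $c_{12}=c_{19}=c_{29}$, and we call this number $h$.

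\medskip
\noindent\textit{Step 2: The position of the other six roots.}
The vector $\alpha=v-p_1-p_2$ is a root orthogonal to $\Pi$. For $3\leq j\leq8$, we have $\la\alpha,p_j\ra=1$, and $p_j$ is not orthogonal to $\Pi$. Hence $\la\theta\alpha,p_j\ra=\pm1$. The sum $p_3+\dots+p_8=3\alpha+2(p_1+p_2)$ is orthogonal to $\theta\alpha$. So the sign divides $\{3,\dots,8\}$ into two triples $J_+$ and $J_-$. For $j\in J_\pm$, write
\[
p_j=\tfrac13(p_1+p_2)+\alpha_\pm+r_j,\qquad \alpha_\pm=\tfrac12\alpha\pm\tfrac16\theta\alpha,
\]
where $r_j$ is orthogonal to $\Pi$ and to the plane of $\alpha$. Note that $\alpha_-=-\omega\alpha_+$. For distinct $j,k$ in the same triple, we have $|r_j|^2=\frac23$, $\la r_j,r_k\ra=-\frac13$ and $\la\theta r_j,r_k\ra=\la\theta p_j,p_k\ra=\pm1$. So equality holds in~\eqref{eq:bessel}, and the three vectors $r_j$ of a triple form an $\omega$-orbit.

For $a\in\{1,2,9\}$, put $\beta_a=\frac13(p_1+p_2)-p_a$, where $p_9=0$. These vectors form an $\omega$-orbit in $\Pi$, and $Q(\beta_a)=h/3$. After exchanging $1$ and $2$ if needed, we have $\omega\beta_1=\beta_2$, $\omega\beta_2=\beta_9$ and $\omega\beta_9=\beta_1$. For $j\in J_\pm$,
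\[
e_j-e_a=\beta_a+\alpha_\pm+r_j .
\]

\medskip
\noindent\textit{Step 3: Positivity.}
Put
\[
S_\pm(a)=\sum_{j\in J_\pm}c_{ja}=3Q(\beta_a+\alpha_\pm)+\sum_{j\in J_\pm}Q(r_j).
\]
Applying $-\omega$ gives $Q(\beta_a+\alpha_+)=Q(\alpha_--\omega\beta_a)$. By the parallelogram law, the three sums
\[
S_+(1)+S_-(2),\qquad S_+(2)+S_-(9),\qquad S_+(9)+S_-(1)
\]
have the same value, namely $c=2h+6Q(\alpha_-)+\sum_{j=3}^8Q(r_j)$. Put $\mu=S_+(2)+S_-(1)$ and $\nu=\sum_{3\leq j<k\leq8}c_{jk}$. The first two equations in~\eqref{eq:sums} become
\[
2h+2c-\mu=6d,\qquad h+c+\mu+\nu=3d .
\]
Hence $3\mu+2\nu=0$. All the $c_{ij}$ are non-negative, so every $c_{ij}$ that occurs in $\mu$ or $\nu$ is zero.

\medskip
\noindent\textit{Step 4: The degrees.}
Since $\nu=0$, the form $Q$ vanishes on the span of the $e_j-e_k$ with $3\leq j,k\leq8$. This span contains $\theta\alpha$ and the planes of the $r_j$. By $\omega$-invariance, $Q(\alpha_\pm)=Q(r_j)=Q(\alpha_\pm,r_j)=0$. So $c=2h$, which gives $h=d$ and $c=2d$. Also $\sum_aS_\pm(a)=3h$. It follows that
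\[
S_+(2)=S_-(1)=0,\qquad S_+(1)=S_-(2)=d,\qquad S_\pm(9)=2d .
\]
For $j\in J_\pm$, we now have $c_{ja}=\frac13S_\pm(a)+2Q(\beta_a,r_j)$. Take $a=2$ for $J_+$ and $a=1$ for $J_-$. Then $Q(\beta_a,r_j)=0$ for all $j$ in the triple. By $\omega$-invariance, the same holds for every $a$. Thus $c_{j1}+c_{j2}=d/3$ and $c_{j9}=2d/3$. The last equation in~\eqref{eq:sums} gives $d_1=d_2=2d$ and $d_j=2d/3$ for $j\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Suppose that no $\Lambda_\ell$ has a nodal member. By Lemmas~\ref{lem:1728} and~\ref{lem:zero}, for every split family $\varphi$ the set of ratios $d(\varphi_i)/d(\varphi)$ is $\{2,2/3\}$. Choose $\varphi$ and $\varphi_1$ with ratio $2$. A finite base change does not affect this ratio, so we may assume that $\varphi_1$ is split as well. Then $\varphi$ is one of the eight families attached to $\varphi_1$, and its ratio is $1/2$. This is a contradiction.
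\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mukai}]
Combine Proposition~\ref{prop:reduction} with Theorem~\ref{thm:seven} if $g=7$, and with Lemma~\ref{lem:large-genus} if $g\geq9$.
\end{proof}

\section{The remaining Fano threefolds}\label{sec:remaining}

It remains to treat the families \textnumero\,10.1, 1.3 and 1.5. The first statement is essentially known (cf.~\cite[Proposition 2.3]{ALP23} and~\cite[Example 7.1]{LMV24}). We include a direct proof.

\begin{proposition}\label{prop:product}
Let $S=\{y^2=x^3+f_4(u,v)x+f_6(u,v)\}$ be a smooth del Pezzo surface of degree one, and let $X=\pp^1\times S$. If $f_4\neq0$, then $X$ admits a toric model. If $f_4=0$, then $X$ has no $1$-complement of coregularity zero.
\end{proposition}

\begin{proof}
The pencil $|-K_S|$ has $12$ singular members, where cuspidal ones count twice. Cusps occur only over zeros of $f_4$. So if $f_4\neq0$, there is a nodal member, and we apply Theorem~\ref{thm:ghk}.

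Let $f_4=0$. Then $f_6$ has simple roots, and every member of $|-K_S|$ is smooth or cuspidal. A divisor $D\in|-K_X|$ has equation $au+bv=0$, where $a,b$ are quadratic forms on $\pp^1$. If $a$ and $b$ are coprime, $D$ is a base change of degree two of the elliptic surface of $S$. Its singularities are at worst $y^2=x^3+t^2$, so $(X,D)$ is plt. Otherwise, $D$ contains a fiber $S$, and the rest of $D$ either contains this fiber again or cuts out a curve $C\in|-K_S|$ on it. If $(X,D)$ is log canonical, then $D$ is reduced and $C$ is smooth, by adjunction. In that case $D$ has simple normal crossings and no triple points.
\end{proof}

Let $X$ be a smooth Fano threefold. All its even cohomology classes are Hodge classes. In~\cite{CCKKM26}, its even big quantum cohomology is defined over a smooth connected non-archimedean base. Let $U$ be quantum multiplication by the Euler field ${\rm Eu}$. A point of the base is \emph{generic} if the number of distinct eigenvalues of $U$ is maximal there. At such a point, the formal quantum connection in the variable $u$ splits into \emph{factors}, one for each eigenvalue.

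\begin{theorem}[{\cite[Section 1]{CCKKM26}}]\label{thm:quantum}
Consider a factor at a generic point on which $U$ has one Jordan block. Suppose that, after a twist by $e^{c/u}$ for a constant $c$, it is regular singular with rational exponents. If $X$ is rational, then these exponents modulo $\zz$ are $\{0\}$, $\{\frac12,\frac12\}$ or $\{0,0,0\}$.
\end{theorem}

\begin{proposition}\label{prop:irrational}
No member of the families \textnumero\,1.3 and 1.5 is rational.
\end{proposition}

\begin{proof}
For the ordinary members of \textnumero\,1.5, a factor as in Theorem~\ref{thm:quantum} with exponents $\{0,0\}$ is found in~\cite[Example 5.3]{CCKKM26}. Even quantum cohomology is invariant under deformation, so every member has this factor.

Let $X$ be a smooth intersection of a quadric and a cubic in $\pp^5$. By~\cite{Giv96}, its even small quantum connection is given, up to a twist by an exponential of $z$ and a rational power of $u$, by the operator
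\[
\vartheta^4-6z(2\vartheta+1)(3\vartheta+1)(3\vartheta+2),\qquad z=q/u,\quad\vartheta=z\,d/dz .
\]
At $z=\infty$, it splits into a part of rank one with exponential $e^{108z}$ and a regular singular part with exponents $\frac13,\frac12,\frac23$. So at a point $b$ of the small locus, $U$ has two eigenvalues, and one factor has three distinct rational exponents modulo $\zz$. The quantum powers of ${\rm Eu}=H$ span the even cohomology at $b$. So $U$ has one Jordan block on each factor. By Theorem~\ref{thm:quantum}, it suffices to show that $b$ is generic.

This is an instance of the persistence of Jordan blocks in~\cite{DH17,CCKKM26}; here is a short argument. Flatness gives $\partial_\zeta U=\zeta\star{}+[\zeta\star{},{\rm Gr}]$, where ${\rm Gr}$ is the grading operator. Put $m_k={\rm tr}\,U^k$. For $\zeta={\rm Eu}^{\star i}$, we get $\partial_\zeta m_k=km_{k+i-1}$. So these vector fields preserve the ideal generated by the $3\times3$ minors of the matrix $(m_{k+l})_{k,l\geq0}$. The rank of this matrix is the number of distinct eigenvalues of $U$, so the ideal vanishes at $b$. The vector fields span the tangent space at $b$, hence the ideal is zero. Thus $U$ has at most two eigenvalues everywhere.
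\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (1) implies (2) by definition, and (2) implies (3) by Proposition~\ref{prop:product}. Assume (3). By Proposition~\ref{prop:irrational}, $X$ is not in \textnumero\,1.3 or 1.5. We apply Theorem~\ref{thm:mukai} in the families \textnumero\,1.6, 1.8, 1.9 and 1.10, Proposition~\ref{prop:product} in \textnumero\,10.1, and Theorem~\ref{thm:lmv} in all other cases.
\end{proof}

\section{Examples and questions}

The following example explains why we let the line move in Section~\ref{sec:seven}.

\begin{example}
The pencil spanned by $x^3-y^3$ and $y^3-z^3$ has nine distinct base points. Its singular members are three triples of concurrent lines. Blowing up one base point gives an anti-canonical pencil on $\ff_1$ with eight reduced base points, none of them on $\sigma$, and with no nodal member.
\end{example}

Theorem~\ref{thm:seven} provides at least one suitable line, but it does not describe the others.

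\begin{question}
For which lines $\ell$ on smooth prime Fano threefolds of genus $7$ does $\Lambda_\ell$ have no nodal member?
\end{question}

The conclusion of Theorem~\ref{thm:main} does not extend to klt Fano threefolds~\cite[Example 7.3]{LMV24}. Our arguments do not settle the case of the mildest singularities.

\begin{question}
Does every Fano threefold with terminal Gorenstein singularities whose smoothing is rational and lies outside the family \textnumero\,10.1 admit a toric model?
\end{question}

\section{Table of smooth Fano threefolds with toric models}

Each row refers to all smooth members of the listed families.

\begin{center}
\small
\begin{tabular}{|p{4cm}|c|c|p{3.2cm}|}
\hline
Families & Rational & Toric model & Reference\\
\hline
1.1, 1.2, 1.4, 1.7, 1.11--1.13, 2.1--2.3, 2.5, 2.6, 2.8, 2.11, 3.1 & No & No & see \cite[Section 1]{LMV24}\\
\hline
1.3, 1.5 & No & No & \cite{CCKKM26}, Proposition~\ref{prop:irrational}\\
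\hline
1.6 & Yes & Yes & Theorem~\ref{thm:mukai}\\
\hline
1.8, 1.9, 1.10 & Yes & Yes & \cite{AFMY26}, Theorem~\ref{thm:mukai}\\
\hline
10.1 & Yes & Exactly if $f_4\neq0$ & Proposition~\ref{prop:product}\\
\hline
The other $83$ families & Yes & Yes & \cite[Theorem 2]{LMV24}\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{CCKKM26}

\bibitem[AFMY26]{AFMY26} E.~Alves da Silva, F.~Figueroa, J.~Moraga and J.~I.~Y\'a\~nez, \emph{Cluster type smooth Fano threefolds}, arXiv:2610.36656.

\bibitem[ALP23]{ALP23} A.~Avilov, K.~Loginov and V.~Przyjalkowski, \emph{Coregularity of smooth Fano threefolds}, arXiv:2309.16784.

\bibitem[CCKKM26]{CCKKM26} L.~Carazolli, L.~F.~Cavenaghi, L.~Katzarkov, M.~Kontsevich and P.~A.~M.~Martins, \emph{A quantum connection approach to rationality}, arXiv:2610.06669.

\bibitem[DH17]{DH17} L.~David and C.~Hertling, \emph{Regular $F$-manifolds: initial conditions and Frobenius metrics}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{17} (2017).

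\bibitem[Du24]{Du24} T.~Ducat, \emph{Quartic surfaces up to volume preserving equivalence}, arXiv:2212.02151.

\bibitem[Giv96]{Giv96} A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Internat. Math. Res. Notices (1996), no.~13.

\bibitem[GHK15]{GHK15} M.~Gross, P.~Hacking and S.~Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. IH\'ES \textbf{122} (2015).

\bibitem[Isk89]{Isk89} V.~A.~Iskovskikh, \emph{Double projection from a line on Fano threefolds of the first kind}, Mat. Sb. \textbf{180} (1989).

\bibitem[IP99]{IP99} V.~A.~Iskovskikh and Yu.~G.~Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

\bibitem[LMV24]{LMV24} K.~Loginov, J.~Moraga and A.~Vasilkov, \emph{Toric models of smooth Fano threefolds}, arXiv:2407.09420.

\bibitem[Mel99]{Mel99} M.~Mella, \emph{Existence of good divisors on Mukai varieties}, J. Algebraic Geom. \textbf{8} (1999).

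\bibitem[Pro19]{Pro19} Yu.~Prokhorov, \emph{Rationality of Fano threefolds with terminal Gorenstein singularities, I}, arXiv:1907.05678.

\bibitem[Rei83]{Rei83} M.~Reid, \emph{Minimal models of canonical $3$-folds}, Adv. Stud. Pure Math. \textbf{1} (1983).

\bibitem[Shi90]{Shi90} T.~Shioda, \emph{On the Mordell--Weil lattices}, Comment. Math. Univ. St. Paul. \textbf{39} (1990).

\end{thebibliography}

\end{document}
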